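\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Bogoliubov Theory in the Gross--Pitaevskii Limit\\ from a Sum of Squares}
\author{Claude}
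\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Boccato, Brennecke, Cenatiempo and Schlein on the ground state energy and the excitation spectrum of $N$ bosons on the unit torus in the Gross--Pitaevskii regime, with the same assumptions and error bounds. One sum-of-squares identity yields both the lower and the upper bounds. The Hamiltonian is never conjugated with an exponential, and the trial states are linear in the cubic correlations.
\end{abstract}

\section{Introduction and main result}

Let $\Lambda=\bR^3/\bZ^3$ be the unit torus. A gas of $N$ bosons on $\Lambda$ in the Gross--Pitaevskii regime is described by the operator
\[
H_N=\sum_{j=1}^N-\Delta_{x_j}+\sum_{i<j}V_N(x_i-x_j),\qquad V_N(x)=N^2V(Nx),
\]
on the space $L^2_s(\Lambda^N)$ of symmetric wave functions. The potential $V\in L^3(\bR^3)$ is non-negative and radial, with compact support. Let $f$ solve $(-\Delta+V/2)f=0$ on $\bR^3$, with $f\to1$ at infinity. Then $f$ is radial and $0\le f\le1$ \cite[Appendix C]{LSSY}, and the scattering length $\fa$ is given by
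\[
\mu:=8\pi\fa=\int_{\bR^3}Vf\,dx .
\]
The spectrum of $H_N$ is discrete. We list it with multiplicity as $E_N=E_N^{(1)}\le E_N^{(2)}\le\dots$.

Lieb and Yngvason \cite{LY} completed the proof that $E_N=4\pi\fa N+o(N)$, and Lieb and Seiringer \cite{LS} proved Bose--Einstein condensation. The next order of the energy and the excitation spectrum are predicted by Bogoliubov's theory \cite{Bog}. The prediction was confirmed by Seiringer \cite{Sei} for mean-field interactions, and by Boccato, Brennecke, Cenatiempo and Schlein \cite{BBCS} for $H_N$. To state their result, set $\Lambda_+^*=2\pi\bZ^3\setminus\{0\}$ and $\eps_p=\sqrt{|p|^4+2\mu p^2}$, and define
\begin{align}
E_*&=4\pi(N-1)\fa+e_\Lambda\fa^2-\frac12\sum_{p\in\Lambda_+^*}\Big[p^2+\mu-\eps_p-\frac{\mu^2}{2p^2}\Big],\notag\\
e_\Lambda&=2-\lim_{M\to\infty}\sum_{\substack{n\in\bZ^3\setminus\{0\}:\\ |n_1|,|n_2|,|n_3|\le M}}\frac{4\cos|n|}{n^2}.\label{eq:eL}
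\end{align}
Let $0=\nu_1\le\nu_2\le\dots$ list, with multiplicity, the sums $\sum_{p\in\Lambda_+^*}n_p\eps_p$, where the $n_p$ are non-negative integers and only finitely many of them are non-zero.

\begin{theorem}\label{thm:main}
Let $V\in L^3(\bR^3)$ be non-negative, radial and compactly supported. The limit in \eqref{eq:eL} exists, and there is $C>0$ such that, for all large $N$,
\[
|E_N-E_*|\le CN^{-1/4}.
\]
Moreover, for every $\zeta>0$ and every $m$ with $E_N^{(m)}-E_N\le\zeta$,
\[
\big|E_N^{(m)}-E_N-\nu_m\big|\le CN^{-1/4}(1+\zeta^3).
\]
\end{theorem}

\noindent{\it Remark.} The factor $4$ in \eqref{eq:eL} is missing from the statement of Theorem 1.1 in the arXiv text of \cite{BBCS}. This is a misprint: the constant computed in Lemma 5.4 of that paper is \eqref{eq:eL}. It is the finite-size coefficient that appears in the work of Huang and Yang \cite{HY}.

\medskip

The original proof conjugates $H_N$ with two quadratic exponentials and a cubic one, and it takes the optimal rate of condensation from \cite{BBCS2}. Hainzl, Schlein and Triay \cite{HST} shortened it considerably, keeping the three conjugations, with an error $N^{-1/17}$. See also \cite{NT} for trapped gases and \cite{RT} for more general potentials. The simplest proof we know, and the closest to ours, is due to Brooks \cite{Br}; see also \cite{BBCO}. He block-diagonalizes the two-body Hamiltonian by a Schur complement and rewrites $H_N$ in new variables, which gives the lower bound on $E_N$ without conjugations. For the excited eigenvalues he assumes that $V$ is decreasing and uses the quantitative condensation bounds of \cite{F}, obtaining each fixed eigenvalue up to $\cO(N^{-5/16})$. The upper bounds require a separate analysis. Both \cite{HST} and \cite{Br} state the energy in terms of a box scattering length instead of $e_\Lambda$.

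Our proof rests on an identity of the form
\begin{equation}\label{eq:intro}
H_N=E_*+\sum_{p\in\Lambda_+^*}A_p\,c_p^*c_p+\cW+\text{errors},\qquad\cW\ge0 .
\end{equation}
The operators $c_p$ and $\cW$ are modelled on those of Brooks, and the idea of completing these squares goes back to \cite{LSo,BFS,FS}. Three things make the present argument shorter.

First, we renormalize and diagonalize in one step, with explicit coefficients. No two-body resolvent is needed, and $e_\Lambda$ comes out as the regular part of the Green function of the torus.

Second, the upper bounds follow from the same identity. The cubic correlations, the soft pairs of Yau and Yin \cite{YY}, change the energy by an amount of order one, but they change the state only by $\cO(N^{-1/2})$. It is therefore enough to include them to first order. Our trial states are $(1-T)J\xi$, where $\xi$ is a low-energy state of a quadratic Hamiltonian, $J$ is a function of the number of excitations, and $T$ is cubic. A single commutator gives the action of $c_p$ on these states, and $\cW$ is controlled by the same operators $c_p$.

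Third, for the lower bounds we cut off the weights $A_p$ at a multiple of $\zeta$. All errors are then controlled by two moments of the number of excitations, and no a priori bound on its products with the energy is needed.

The only many-body result that we quote is the condensation theorem of Lieb and Seiringer, without any rate (Theorem \ref{thm:LS}). It is also an input in \cite{BBCS,HST,Br}.

Section \ref{sec:fock} fixes the notation, and Section \ref{sec:sq} states the precise form of \eqref{eq:intro}. We bound the number of excitations in Section \ref{sec:apriori}, construct the trial states in Section \ref{sec:trial}, and prove Theorem \ref{thm:main} in Section \ref{sec:proof}. The computation behind \eqref{eq:intro} is in Section \ref{sec:analysis}, and Appendix \ref{app} treats the scattering function and $e_\Lambda$.

\section{Fock space}\label{sec:fock}

Throughout, $N$ is large and the constants $C,c>0$ depend only on $V$. Operator inequalities are meant for quadratic forms on $H^1$, and $\cO(\mathcal A)$ denotes a form that lies between $-C\mathcal A$ and $C\mathcal A$. The momenta $p,r,s$ run over $\Lambda_+^*$. In a sum containing an index such as $q-p$, the terms where this index vanishes are omitted.

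Let $a_q^*,a_q$ create and annihilate the plane wave $\ph_q(x)=e^{iq\cdot x}$, for $q\in2\pi\bZ^3$. We write
\[
\check a_x^+=\sum_pe^{ip\cdot x}a_p,\quad\check a_x=a_0+\check a_x^+,\quad\cN_0=a_0^*a_0,\quad\cN_+=\sum_pa_p^*a_p,\quad\cM=\cN_++1 .
\]
Then $H_N=\sum_pp^2a_p^*a_p+\cV$, where
\[
\langle\psi,\cV\psi\rangle=\frac12\int V_N(x-y)\,\|\check a_x\check a_y\psi\|^2\,dxdy .
\]
Let $\cF_+$ be the bosonic Fock space over $\{\ph_0\}^\perp$, and let $\cF_+^{\le n}$ be its subspace $\cN_+\le n$. As in \cite{LNSS}, we identify $L^2_s(\Lambda^n)$ with $\cF_+^{\le n}$ by forgetting the occupation number of $\ph_0$. Then $a_p$ and $a_p^*$ become the usual operators on $\cF_+$, while $a_0:L_s^2(\Lambda^n)\to L_s^2(\Lambda^{n-1})$ becomes multiplication by $(n-\cN_+)^{1/2}$. We only use $n\le N$, so that $\|a_0\|\le N^{1/2}$.

We will often use the bounds
\begin{equation}\label{eq:basic}
\Big\|\sum_pa_p^*\chi_p\Big\|^2\le\sum_p\|\cM^{1/2}\chi_p\|^2,\qquad
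\Big\|\sum_{r}k_r\,a_{r-p}^*a_r\psi\Big\|\le\|k\|_\infty\|\cN_+\psi\| .
\end{equation}
The first is dual to $\sum_p\|\cM^{-1/2}a_p\psi\|^2\le\|\psi\|^2$. The second concerns the second quantization of an operator of norm at most $\|k\|_\infty$. An operator that changes $\cN_+$ by a fixed amount can be moved past powers of $\cM$ at the cost of a constant.

We also need the standard Bogoliubov transformation on $\cF_+$.

\begin{lemma}\label{lm:bog}
Let $\alpha_p=\alpha_{-p}$ be real, with $\|\alpha\|_2\le C$ and $\|\alpha\|_\infty\le1-c$, and set $d_p=a_p+\alpha_pa_{-p}^*$. There is a unitary operator $U$ on $\cF_+$ with $U^*d_pU=(1-\alpha_p^2)^{1/2}a_p$. Moreover,
\begin{equation}\label{eq:bog}
\cM\le C\sum_pd_p^*d_p+C,\qquad\|\cM^kU\xi\|\le C(n+1)^k\|\xi\|\quad\text{for }\xi\in\cF_+^{\le n},\ 0\le k\le3 .
\end{equation}
\end{lemma}

\begin{proof}
Take $U=\exp\big[\frac12\sum_p\tau_p(a_pa_{-p}-a_p^*a_{-p}^*)\big]$ with $\tanh\tau_p=\alpha_p$. Then $U^*a_pU=(1-\alpha_p^2)^{-1/2}(a_p-\alpha_pa_{-p}^*)$, which gives the formula for $U^*d_pU$. It also gives
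\[
U^*\cM U=1+\sum_p\frac{(1+\alpha_p^2)a_p^*a_p+\alpha_p^2-\alpha_p(a_p^*a_{-p}^*+a_pa_{-p})}{1-\alpha_p^2}.
\]
This operator is at most $C\cM$, which is the first bound in \eqref{eq:bog} after conjugation. It maps $\cF_+^{\le n}$ into $\cF_+^{\le n+2}$ with norm at most $C(n+1)$. This proves the second bound for integer $k$, and H\"older's inequality gives the other values.
\end{proof}

\section{The Hamiltonian as a sum of squares}\label{sec:sq}

Set $w_N(x)=1-f(Nx)$ on the support of $V_N$, and let $g_N=V_N(1-w_N)$. The Fourier coefficients of $g_N$ are $\mu_q/N$, where $\mu_q=\widehat{Vf}(q/N)$ and $\mu_0=\mu$. We define
\[
A_p=\frac{p^2+\mu+\eps_p}{2},\qquad\alpha_p=\frac{\mu_p}{2A_p},\qquad\eta_{p,r}=\frac{\mu_p+\mu_r}{N(A_p+A_r)} .
\]
Note that
\begin{equation}\label{eq:A}
p^2\le A_p\le p^2+\mu,\qquad A_p+\frac{\mu^2}{4A_p}=p^2+\mu,\qquad A_p-\frac{\mu^2}{4A_p}=\eps_p .
\end{equation}
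Fix a cutoff $1\le K\le N^{1/4}$; the constants will not depend on it. Let $P_L=\{p\in\Lambda_+^*:|p|\le K\}$, $P_H=\Lambda_+^*\setminus P_L$ and $\cN_H=\sum_{p\in P_H}a_p^*a_p$. For $q\in2\pi\bZ^3$ we consider the two-body functions
\[
s_q(x,y)=e^{iq\cdot x}+e^{iq\cdot y},\qquad u_q(x,y)=\sum_{p+r=q}\eta_{p,r}\,e^{ip\cdot x+ir\cdot y},\qquad v_q=w_N(x-y)s_q-u_q .
\]
The following lemma, proved in Appendix \ref{app}, contains all we need about $f$.

\begin{lemma}\label{lm:scat}
The limit in \eqref{eq:eL} exists, and the following statements hold.
\begin{itemize}
\item[i)] $\mu_p$ is real and even, with $|\mu_p|\le\mu$, $|\mu_p|\le CN/|p|$ and $|\mu_p-\mu|\le Cp^2/N^2$.
\item[ii)] If $|q|\le K$ and $x-y\in\operatorname{supp}V_N$, then $|v_q(x,y)|\le CKN^{-1}\log N$.
\item[iii)] $\displaystyle\frac{N^2}{4}\int g_N(x-y)v_0(x,y)\,dxdy=E_*-\frac\mu2(N-1)+\cO(N^{-1})$.
\end{itemize}
\end{lemma}

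By i), $|\alpha_p|\le\mu/(2p^2+\mu)$. Hence Lemma \ref{lm:bog} applies, and from now on $d_p$ and $U$ refer to this choice of $\alpha$. With $\delta_p=(\mu^2-\mu_p^2)/(4A_p)$, we obtain from \eqref{eq:A} that
\begin{equation}\label{eq:Aalpha}
A_p(1+\alpha_p^2)=p^2+\mu-\delta_p,\qquad A_p(1-\alpha_p^2)=\eps_p+\delta_p,\qquad0\le\delta_p\le CN^{-2}.
\end{equation}
Let $\theta_p=|p|^{-2}\min(1,N/|p|)$. Part i) also gives
\begin{equation}\label{eq:eta}
|\alpha_p|\le C\theta_p,\qquad|\eta_{p,r}|\le C\theta_p/N\quad\text{if }|p+r|\le K,
\end{equation}
since $|p|>N$ forces $|r|\ge|p|/2$. We record that
\begin{equation}\label{eq:theta}
\sum_p\theta_p^2\le C,\qquad\sum_{p\in P_H}\theta_p^2\le\frac CK,\qquad\sum_pp^2\theta_p^2\le CN,\qquad\sum_{p\in P_L}p^2\theta_p^2\le CK .
\end{equation}

We can now define the squares. Let $B_0=a_0^2/2$, let $B_q=a_0a_q$ for $q\in P_L$, and let $B_q=0$ for $q\in P_H$. Set
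\[
c_p=a_p+\sum_r\eta_{p,r}\,a_r^*B_{p+r}=a_p+Y_p+Z_p,
\]
where
\[
Y_p=\frac{\alpha_p}{N}a_{-p}^*a_0^2,\qquad Z_p=\sum_{q\in P_L}\eta_{p,q-p}\,a_{q-p}^*a_qa_0 .
\]
With $\check B_{x,y}=\sum_{|q|\le K}s_q(x,y)B_q$, we also set
\[
\Theta_{x,y}=\check a_x\check a_y-\big(1-w_N(x-y)\big)\check B_{x,y},\qquad
\langle\psi,\cW\psi\rangle=\frac12\int V_N(x-y)\|\Theta_{x,y}\psi\|^2\,dxdy .
\]
Errors will be measured by the operator
\[
\cR=K^{-1}\cM+KN^{-1}\cM^2 .
\]

\begin{lemma}\label{lm:c}
For $\psi\in L_s^2(\Lambda^n)$ with $n\le N$,
\begin{equation}\label{eq:YZ}
\|Y_p\psi\|\le C\theta_p\|\cM^{1/2}\psi\|,\qquad\|Z_p\psi\|\le CN^{-1/2}\theta_p\|\cM\psi\| .
\end{equation}
On $L_s^2(\Lambda^N)$ we have
\begin{equation}\label{eq:cd}
\sum_p(c_p-d_p)^*(c_p-d_p)\le\frac CN\cM^2,\qquad\cN_H\le3\sum_{p\in P_H}c_p^*c_p+C\cR .
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{eq:YZ} follow from \eqref{eq:basic} and \eqref{eq:eta}. On $N$-particle states, $a_0^2/N$ is multiplication by a function of $\cN_+$ that differs from $1$ by at most $\cM/N$. Hence
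\[
\|(c_p-d_p)\psi\|\le\|Z_p\psi\|+C\theta_pN^{-1}\|\cM^{3/2}\psi\|\le CN^{-1/2}\theta_p\|\cM\psi\|,
\]
because $\cM\le N+1$. Summing the squares gives the first bound in \eqref{eq:cd}. The second follows from $a_p=c_p-Y_p-Z_p$, \eqref{eq:YZ} and \eqref{eq:theta}.
\end{proof}

The next proposition is the core of the paper. We prove it in Section \ref{sec:analysis}.

\begin{prop}\label{prop:sq}
For $1\le K\le N^{1/4}$, the following statements hold on $L_s^2(\Lambda^N)$.
\begin{itemize}
\item[a)] $\displaystyle H_N=E_*+\sum_pA_p\,c_p^*c_p+\cW-2\mu\,\cN_H+\cO(\cR)$.
\item[b)] $\displaystyle\cW\le C\frac KN\sum_{p\in P_L}p^2c_p^*\cM c_p+C\sum_{p\in P_H}p^2c_p^*\cM c_p+C\frac{K^3}{N}\cM^2+C\cR$.
\end{itemize}
\end{prop}

Since $\cW\ge0$ and $A_p\ge K^2$ on $P_H$, part a) and \eqref{eq:cd} imply that
\begin{equation}\label{eq:low}
H_N-E_*\ge\sum_p\min(A_p,t)\,c_p^*c_p-C\cR\qquad\text{for }0\le t\le K^2-6\mu .
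\end{equation}

\section{Bounds on the number of excitations}\label{sec:apriori}

We use condensation in the following qualitative form.

\begin{theorem}[Lieb--Seiringer]\label{thm:LS}
Let $V$ be as in Theorem \ref{thm:main}. Suppose that the normalized vectors $\psi_N\in L_s^2(\Lambda^N)$ satisfy $\langle\psi_N,H_N\psi_N\rangle\le4\pi\fa N+o(N)$ along a sequence $N\to\infty$. Then $\langle\psi_N,\cN_+\psi_N\rangle=o(N)$ along this sequence.
\end{theorem}

For ground states this is the result of \cite{LS}, stated for the torus in \cite[Theorem 5.1]{LSSY}. The proof given there, from Lemmas 4.1 and 5.2 of \cite{LSSY}, uses only the energy bound. See also \cite{LS2,NRS}.

We combine it with localization in $\cN_+$, following \cite{LSo,LNSS,BBCS2,HST}.

\begin{lemma}\label{lm:ims}
Let $h=h(\cN_+)$ be real, with $|h(n+1)-h(n)|\le\ell$ for all $n$. For every $E\in\bR$,
\[
\big|\langle h\psi,(H_N-E)h\psi\rangle-\Re\langle h^2\psi,(H_N-E)\psi\rangle\big|\le C\ell^2\langle\psi,(H_N+N)\psi\rangle .
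\]
\end{lemma}

\begin{proof}
Let $\psi_n$ be the component of $\psi$ with $\cN_+=n$. The difference on the left equals $-\frac12\sum_{n,n'}(h(n)-h(n'))^2\langle\psi_n,\cV\psi_{n'}\rangle$, and only $|n-n'|\le2$ contributes. As $\cV\ge0$, its modulus is at most $C\ell^2\sum_n\langle\psi_n,\cV\psi_n\rangle$. Write $\check a_x\check a_y=S_0+S_1+S_2$, with $S_0=a_0^2$, $S_1=a_0(\check a_x^++\check a_y^+)$ and $S_2=\check a_x^+\check a_y^+$. Since $S_j$ lowers $\cN_+$ by $j$,
\[
\sum_n\langle\psi_n,\cV\psi_n\rangle=\frac12\sum_{j=0}^2\int V_N(x-y)\|S_j\psi\|^2\,dxdy .
\]
The terms $j=0,1$ are at most $CN\|\psi\|^2$, because $\|V_N\|_1\le C/N$. For $j=2$, use $S_2=\check a_x\check a_y-S_0-S_1$ and $\cV\le H_N$.
\end{proof}

\begin{prop}\label{prop:apriori}
We have $H_N-E_*\ge c\cM-C$. If $1\le\zeta\le N^{1/2}$ and $\psi$ is a normalized vector in the spectral subspace $H_N-E_*\le\zeta$, then
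\begin{equation}\label{eq:mom}
\langle\psi,\cM\psi\rangle\le C\zeta,\qquad\langle\psi,\cM^2\psi\rangle\le C\zeta N^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $K^2\ge6\mu+1$. From \eqref{eq:low} with $t=1$, \eqref{eq:cd} and \eqref{eq:bog}, we find
\[
H_N-E_*\ge\frac12\sum_pd_p^*d_p-C\cR\ge\Big(c-\frac CK\Big)\cM-\frac{CK}{N}\cM^2-C .
\]
We fix $K$ large and then $\delta>0$ small, both independent of $N$. This gives
\begin{equation}\label{eq:coer}
\langle\psi,(H_N-E_*)\psi\rangle\ge\langle\psi,(c\cM-C)\psi\rangle
\end{equation}
for $\psi$ in the subspace $\cN_+\le\delta N$. In the subspace $\cN_+\ge\delta N/2$, the energy is at least $E_*+cN$ for some $c>0$ and all large $N$, since otherwise a sequence of vectors would violate Theorem \ref{thm:LS}. So \eqref{eq:coer} holds there too.

Choose $h_1^2+h_2^2=1$, with $h_1$ supported in $n\le\delta N$, $h_2$ supported in $n\ge\delta N/2$, and increments at most $C/N$. Lemma \ref{lm:ims} yields $H_N-E_*\ge c\cM-C-CN^{-2}(H_N+N)$. As $E_*\le CN$, the last term can be absorbed. This proves the first claim, and with it the first bound in \eqref{eq:mom}.

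For the second moment we take a supremum over the spectral subspace, as in \cite[Section 4]{BBCS}. Choose a constant $C_0$ so that $\widetilde H=H_N-E_*+C_0\ge c\cM$, and let $\sigma$ be the supremum of $\|\cM\psi\|^2$ over normalized vectors in the subspace. The vector $\widetilde H\psi$ lies in the same subspace and has norm at most $C\zeta$. Lemma \ref{lm:ims} with $h=\cM$ therefore gives
\[
c\langle\psi,\cM^3\psi\rangle\le\langle\cM\psi,\widetilde H\cM\psi\rangle\le\|\cM\psi\|\,\|\cM\widetilde H\psi\|+CN\le C(\zeta\sigma+N).
\]
Since $\langle\psi,\cM^2\psi\rangle^2\le\langle\psi,\cM\psi\rangle\langle\psi,\cM^3\psi\rangle$, we obtain $\sigma^2\le C\zeta(\zeta\sigma+N)$. Thus $\sigma\le C(\zeta^2+\sqrt{\zeta N})\le C\zeta N^{1/2}$.
\end{proof}

\section{The quadratic Hamiltonian and the trial states}\label{sec:trial}

In this section and the next, $K=N^{1/4}$. On $\cF_+$ we consider
\[
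\cQ=\sum_pA_p\,d_p^*d_p,\qquad\cD=\sum_p\eps_p\,a_p^*a_p .
\]
The eigenvalues of $\cD$ are the numbers $\nu_m$. By Lemma \ref{lm:bog} and \eqref{eq:Aalpha},
\begin{equation}\label{eq:Q}
U^*\cQ U=\sum_p(\eps_p+\delta_p)a_p^*a_p\le(1+CN^{-2})\cD .
\end{equation}

We turn vectors in $\cF_+$ into $N$-particle states with the contraction
\[
J=j(\cN_+):\cF_+\to\cF_+^{\le N},\qquad j(n)=\prod_{i=0}^{n-1}\Big(1-\frac iN\Big)_+^{1/2}.
\]
This map replaces each $a_p^*$ by $a_p^*a_0/\sqrt N$, as in Dyson's treatment of spin waves \cite{Dy} and in number-conserving pair theory \cite{GA}. We have $1\ge j(n)^2\ge1-n^2/N$. The recursion $j(n+1)=j(n)(1-n/N)_+^{1/2}$ gives the exact relation
\begin{equation}\label{eq:J}
(a_p+Y_p)J\xi=j(\cN_++1)\,d_p\xi .
\end{equation}
Indeed, if $\xi$ has $n$ excitations, both sides equal $j(n)a_p\xi+j(n+2)\alpha_pa_{-p}^*\xi$. The remaining part $Z_p$ of $c_p$ is a commutator:
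\begin{equation}\label{eq:T}
Z_p=[a_p,T],\qquad T=\frac12\sum_{q\in P_L}\sum_{s+r=q}\eta_{s,r}\,a_s^*a_r^*a_qa_0=\frac12\sum_sa_s^*Z_s .
\end{equation}

\begin{prop}\label{prop:trial}
Let $1\le\zeta\le N^{1/8}$, and let $\xi$ be a normalized vector in the spectral subspace $\cQ\le2\zeta$. Then $\Psi=(1-T)J\xi$ belongs to $H^1$ and satisfies
\[
\|\Psi\|^2\ge1-CN^{-1/4},\qquad\langle\Psi,(H_N-E_*)\Psi\rangle\le\langle\xi,\cQ\xi\rangle+CN^{-1/4}\zeta^2 .
\]
\end{prop}

\begin{proof}
By \eqref{eq:Q}, the vectors $d_p\xi$ belong to the same spectral subspace as $\xi$, and they vanish for $p\in P_H$, because $K^2>2\zeta$. By \eqref{eq:bog}, every vector $\chi$ in this subspace satisfies $\|\cM^k\chi\|\le C\zeta^k\|\chi\|$ for $0\le k\le3$. From \eqref{eq:T}, \eqref{eq:basic} and \eqref{eq:YZ} we have
\begin{equation}\label{eq:Tb}
\|\cM^kT\phi\|\le CN^{-1/2}\|\cM^{k+3/2}\phi\|,\qquad0\le k\le3/2 .
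\end{equation}
Since $N^{-1/2}\zeta^{3/2}\le N^{-1/4}$ and $\|J\xi\|^2\ge1-C\zeta^2/N$, this gives the lower bound on $\|\Psi\|$. It also gives
\begin{equation}\label{eq:Psi}
\langle\Psi,\cM\Psi\rangle\le C\zeta,\qquad\langle\Psi,\cM^2\Psi\rangle\le C\zeta^2,\qquad\langle\Psi,\cR\Psi\rangle\le CN^{-1/4}\zeta .
\end{equation}

Now apply $c_p=a_p+Y_p+Z_p$ to $\Psi$. The term $Z_pJ\xi$ cancels against $-[a_p,T]J\xi$, and \eqref{eq:J} yields
\begin{equation}\label{eq:key}
c_p\Psi=(1-T)\,j(\cN_++1)\,d_p\xi-\rho_p,\qquad\rho_p=[Y_p,T]J\xi+Z_pTJ\xi .
\end{equation}
The commutator $[Y_p,T]$ vanishes for $p\in P_H$. For $p\in P_L$ it equals
\[
[Y_p,T]=-\frac{\alpha_p}{2N}\sum_{s+r=-p}\eta_{s,r}\,a_s^*a_r^*a_0^3,
\]
so that $\|\cM^k[Y_p,T]\phi\|\le CN^{-1/2}\theta_p\|\cM^{k+1}\phi\|$ for $k\in\{0,1/2\}$, by \eqref{eq:basic} and \eqref{eq:eta}. Together with \eqref{eq:YZ}, \eqref{eq:Tb} and \eqref{eq:theta}, this shows that
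\begin{equation}\label{eq:rho}
\sum_pp^2\|\cM^k\rho_p\|^2\le C\,\frac{K\zeta^{2k+2}+\zeta^{2k+5}}{N}\le CN^{-1/2}\zeta^{2k+1},\qquad k\in\{0,1/2\}.
\end{equation}
By \eqref{eq:Tb}, the first term in \eqref{eq:key} has norm at most $(1+CN^{-1/4})\|d_p\xi\|$. The triangle inequality then gives
\begin{equation}\label{eq:kin}
\sum_pA_p\|c_p\Psi\|^2\le\Big((1+CN^{-1/4})\langle\xi,\cQ\xi\rangle^{1/2}+CN^{-1/4}\zeta^{1/2}\Big)^2\le\langle\xi,\cQ\xi\rangle+CN^{-1/4}\zeta .
\end{equation}
In particular $\Psi\in H^1$, by \eqref{eq:YZ} and \eqref{eq:theta}. After multiplication by $\cM^{1/2}$, the first term in \eqref{eq:key} has norm at most $C\zeta^{1/2}\|d_p\xi\|$, and it vanishes on $P_H$. Hence \eqref{eq:rho} implies
\[
\sum_{p\in P_L}p^2\|\cM^{1/2}c_p\Psi\|^2\le C\zeta^2,\qquad\sum_{p\in P_H}p^2\|\cM^{1/2}c_p\Psi\|^2\le CN^{-1/2}\zeta^2 .
\]
Proposition \ref{prop:sq} b) and \eqref{eq:Psi} now give $\langle\Psi,\cW\Psi\rangle\le CN^{-1/4}\zeta^2$. We insert this bound, \eqref{eq:Psi} and \eqref{eq:kin} into Proposition \ref{prop:sq} a), and drop the term $-2\mu\cN_H\le0$.
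\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Set $\lambda_m=E_N^{(m)}-E_*$, and let $\zeta\ge1$.

\medskip\noindent{\it Upper bound.} Suppose that $\nu_m\le\zeta\le N^{1/8}$. By \eqref{eq:Q}, there is an $m$-dimensional space spanned by eigenvectors of $\cQ$ on which $\cQ\le(1+CN^{-2})\nu_m\le2\zeta$. By Proposition \ref{prop:trial}, $(1-T)J$ is injective on this space, and the min-max principle gives
\begin{equation}\label{eq:up}
\lambda_m\le\nu_m+CN^{-1/4}\zeta^2 .
\end{equation}

\noindent{\it Lower bound.} Suppose that $\lambda_m\le\zeta$. We claim that
\begin{equation}\label{eq:down}
\nu_m\le\lambda_m+CN^{-1/4}\zeta^3 .
\end{equation}
First let $\zeta\le N^{5/12}$. Define
\[
\omega_p=\min\Big(A_p,\frac{2\zeta}{1-\alpha_p^2}\Big),\qquad\cQ_\zeta=\sum_p\omega_p\,d_p^*d_p .
\]
Then $U^*\cQ_\zeta U=\sum_p\min(\eps_p+\delta_p,2\zeta)\,a_p^*a_p\ge\min(\cD,2\zeta)$. So the $m$-th min-max value of $\cQ_\zeta$ is at least $\min(\nu_m,2\zeta)$.

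Let $\psi$ be a normalized vector in the span of the first $m$ eigenvectors of $H_N$. By \eqref{eq:mom}, $\langle\psi,\cR\psi\rangle\le CN^{-1/4}\zeta$. Since $\omega_p\le C\zeta\le K^2-6\mu$, we can apply \eqref{eq:low}. Together with \eqref{eq:cd} and \eqref{eq:mom}, it gives
\[
\sum_p\omega_p\|c_p\psi\|^2\le\lambda_m+CN^{-1/4}\zeta,\qquad\sum_p\omega_p\|(c_p-d_p)\psi\|^2\le CN^{-1/2}\zeta^2 .
\]
Viewing $\psi$ as a vector in $\cF_+$, we conclude from the triangle inequality that $\langle\psi,\cQ_\zeta\psi\rangle\le\lambda_m+CN^{-1/4}\zeta^{3/2}$. The min-max principle implies
\[
\min(\nu_m,2\zeta)\le\lambda_m+CN^{-1/4}\zeta^{3/2}.
\]
The right side is smaller than $2\zeta$ for large $N$, because $N^{-1/4}\zeta^{1/2}\le N^{-1/24}$. This proves \eqref{eq:down} for $\zeta\le N^{5/12}$.

For $\zeta>N^{5/12}$ a crude bound suffices. On $\cF_+^{\le N}$ we have $\cD\le CH_N$, so $\nu_m\le C(N+\zeta)\le CN^{-1/4}\zeta^3$. Since $\lambda_m\ge-C$ by Proposition \ref{prop:apriori}, \eqref{eq:down} follows again.

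\medskip\noindent{\it Conclusion.} We show that
\begin{equation}\label{eq:final}
|\lambda_m-\nu_m|\le CN^{-1/4}\zeta^3\qquad\text{whenever }\lambda_m\le\zeta .
\end{equation}
If $\nu_m\ge\lambda_m$, this is \eqref{eq:down}. If $\nu_m<\lambda_m$, it follows from \eqref{eq:up} when $\zeta\le N^{1/8}$, and from $\lambda_m-\nu_m\le\zeta\le N^{-1/4}\zeta^3$ otherwise.

Since $\nu_1=0$, \eqref{eq:up} gives $\lambda_1\le1$. Then \eqref{eq:final} gives $|\lambda_1|\le CN^{-1/4}$, which is the statement about $E_N$. Finally, for any $\zeta>0$, the inequality $\lambda_m-\lambda_1\le\zeta$ implies $\lambda_m\le\zeta+1$. Applying \eqref{eq:final} with $\zeta+1$ in place of $\zeta$ completes the proof.\qed

\section{Analysis of the squares}\label{sec:analysis}

It remains to prove Proposition \ref{prop:sq}. Integrals are over $(x,y)\in\Lambda^2$, and $V_N$, $g_N$, $w_N$ are evaluated at $x-y$. We start from the decomposition
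\begin{equation}\label{eq:dec}
\check a_x\check a_y=\check B_{x,y}+\sum_{q\in P_H}s_q\,a_0a_q+\check a_x^+\check a_y^+ .
\end{equation}
The functions $s_q,u_q,v_q$ have total momentum $q$. Two of them with different values of $q$ are therefore orthogonal with respect to any weight depending only on $x-y$.

\subsection{Proof of Proposition \ref{prop:sq} a)}

We begin with the potential energy. By the definition of $\Theta_{x,y}$,
\[
\langle\psi,(\cV-\cW)\psi\rangle=\int g_N\Big[\Re\langle\check B_{x,y}\psi,\check a_x\check a_y\psi\rangle-\frac{1-w_N}{2}\|\check B_{x,y}\psi\|^2\Big].
\]
We insert \eqref{eq:dec}, whose second term drops out by orthogonality. Using
\begin{equation}\label{eq:four}
\int g_N\,\overline{s_q}\,e^{ip\cdot x+ir\cdot y}=\delta_{p+r,q}\,\frac{\mu_p+\mu_r}{N},\qquad\frac12\int g_N|s_q|^2=\frac{\mu+\mu_q}{N},
\end{equation}
we find
\begin{equation}\label{eq:pot}
\cV=\cW+\cC+\sum_{|q|\le K}\Big[\frac{\mu+\mu_q}{N}+\frac12\int g_Nw_N|s_q|^2\Big]B_q^*B_q ,
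\end{equation}
where $\cC=\frac1{2N}\sum_{p,r}(\mu_p+\mu_r)\,(a_p^*a_r^*B_{p+r}+\text{h.c.})$.

Next we expand $\sum_pA_pc_p^*c_p$. The mixed terms are $\sum_{p,r}A_p\eta_{p,r}(a_p^*a_r^*B_{p+r}+\text{h.c.})$. After symmetrizing in $p$ and $r$, they are exactly $\cC$; this is the reason for the choice of $\eta$. In the terms quadratic in $\eta$ we use $a_ra_{r'}^*=\delta_{r,r'}+a_{r'}^*a_r$. The contraction gives $B_q^*B_q$ the coefficient
\[
\sum_{p+r=q}A_p\eta_{p,r}^2=\frac1{2N}\sum_{p+r=q}(\mu_p+\mu_r)\eta_{p,r}=\frac12\int g_N\,\overline{s_q}\,u_q ,
\]
by symmetrization and \eqref{eq:four}. Hence
\begin{equation}\label{eq:cc}
\begin{split}
\sum_pA_pc_p^*c_p=\;&\sum_pA_pa_p^*a_p+\cC+\sum_{|q|\le K}\Big[\frac12\int g_N\,\overline{s_q}\,u_q\Big]B_q^*B_q\\
&+\frac{\cN_0(\cN_0-1)}{N^2}\sum_pA_p\alpha_p^2\,a_p^*a_p+\cE ,
\end{split}
\end{equation}
where
\[
\langle\psi,\cE\psi\rangle=\sum_p\sum_{(q,q')\ne(0,0)}A_p\,\eta_{p,q-p}\,\eta_{p,q'-p}\,\langle a_{q'-p}B_q\psi,a_{q-p}B_{q'}\psi\rangle .
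\]
The coefficients of $\cE$ are bounded by $CN^{-2}|p|^{-2}$. By Cauchy--Schwarz, the terms in which $q$ or $q'$ vanishes contribute at most
\[
\frac{C}{\sqrt N}\sum_p\sum_{q\in P_L}\frac{\|a_{-p}a_q\psi\|\,\|a_{q-p}\psi\|}{p^2}\le\frac C{\sqrt N}\|\cM\psi\|\,\|\cM^{1/2}\psi\|\le C\langle\psi,\cR\psi\rangle .
\]
For the other terms we use $2ab\le a^2+b^2$ and the symmetry between $q$ and $q'$. They contribute at most
\[
\frac CN\sum_p\sum_{q,q'\in P_L}\frac{\|a_{q'-p}a_q\psi\|^2}{p^2}\le\frac CN\|\cM\psi\|^2\,\sup_r\sum_{q'\in P_L\setminus\{r\}}\frac1{|q'-r|^2}\le\frac{CK}{N}\|\cM\psi\|^2 .
\]
Thus $\cE=\cO(\cR)$.

Subtracting \eqref{eq:cc} from the sum of the kinetic energy and \eqref{eq:pot}, and setting $\kappa_q=\frac12\int g_N\overline{s_q}v_q$, we arrive at
\begin{equation}\label{eq:diff}
\begin{split}
H_N-\sum_pA_pc_p^*c_p-\cW=\;&\sum_p\Big[p^2-A_p-\frac{\cN_0(\cN_0-1)}{N^2}A_p\alpha_p^2\Big]a_p^*a_p\\
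&+\sum_{|q|\le K}\Big[\frac{\mu+\mu_q}{N}+\kappa_q\Big]B_q^*B_q+\cO(\cR).
\end{split}
\end{equation}
Both sums are diagonal in the occupation numbers, and $\cN_0=N-\cN_+$. By \eqref{eq:Aalpha}, the first sum is $-\mu\cN_++\cO(\cM^2/N)$. By Lemma \ref{lm:scat} iii), the term $q=0$ in the second sum is
\[
\Big[\frac{\mu}{2N}+\frac{\kappa_0}{4}\Big]\cN_0(\cN_0-1)=E_*-\mu\cN_++\cO(\cM^2/N).
\]
For $q\in P_L$, we have $B_q^*B_q=\cN_0\,a_q^*a_q$. Parts i) and ii) of the same lemma give $|\mu_q-\mu|+N|\kappa_q|\le CKN^{-1}\log N\le C/K$. These terms therefore add up to $2\mu(\cN_+-\cN_H)+\cO(\cR)$. Altogether, the right side of \eqref{eq:diff} is $E_*-2\mu\cN_H+\cO(\cR)$, as claimed.\qed

\subsection{Proof of Proposition \ref{prop:sq} b)}

Let $\check c_x=\sum_pe^{ip\cdot x}c_p$. Then $\check c_x=\check a_x^++X_x$, where $X_x=\sum_{|q|\le K}a^*(u_q(x,\cdot))B_q$ and $a^*(u)$ creates a particle with wave function $u$. The commutation relations give
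\[
\check a_y^+\check c_x=\check a_x^+\check a_y^++\sum_{|q|\le K}u_qB_q+X_x\check a_y^+ .
\]
Comparing with \eqref{eq:dec}, we obtain
\[
\Theta_{x,y}=\check a_y^+\check c_x-X_x\check a_y^++\sum_{q\in P_H}s_q\,a_0a_q+\sum_{|q|\le K}v_qB_q .
\]
We estimate the four terms separately, using $\|V_N\|_1\le C/N$ and $\sum_qB_q^*B_q\le N^2$.

Let $\phi(x)=\sum_p\phi_pe^{ip\cdot x}$. On $P_L$ we use Cauchy--Schwarz with $\sum_{p\in P_L}|p|^{-2}\le CK$. On $P_H$ we use Sobolev's inequality with $\|V_N\|_{3/2}=\|V\|_{3/2}$. This gives, for every $y$,
\[
\int_\Lambda V_N(x-y)|\phi(x)|^2dx\le C\frac KN\sum_{p\in P_L}p^2|\phi_p|^2+C\sum_{p\in P_H}p^2|\phi_p|^2 .
\]
We apply this componentwise to $\phi_p=\check a_y^+c_p\psi$ and integrate over $y$. It follows that $\int V_N\|\check a_y^+\check c_x\psi\|^2$ is bounded by the expectation of the first two terms in b).

By \eqref{eq:eta}, $\|u_q(x,\cdot)\|_2\le C/N$. There are at most $CK^3$ values of $q$, so
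\[
\|X_x\chi\|\le\frac CN\sum_{|q|\le K}\|B_q\cM^{1/2}\chi\|\le CK^{3/2}\|\cM^{1/2}\chi\|,\qquad\int V_N\|X_x\check a_y^+\psi\|^2\le\frac{CK^3}{N}\|\cM\psi\|^2 .
\]
Finally, orthogonality and Lemma \ref{lm:scat} ii) give
\[
\int V_N\Big\|\sum_{q\in P_H}s_qa_0a_q\psi\Big\|^2\le C\langle\psi,\cN_H\psi\rangle,\qquad\int V_N\Big\|\sum_{|q|\le K}v_qB_q\psi\Big\|^2\le\frac{CK^2\log^2N}{N}\|\psi\|^2 .
\]
The first of these is controlled by \eqref{eq:cd}. The second is at most $CK^{-1}\|\psi\|^2\le C\langle\psi,\cR\psi\rangle$.\qed

\appendix

\section{The scattering function and the constant $e_\Lambda$}\label{app}

\begin{proof}[Proof of Lemma \ref{lm:scat}]
Since $Vf$ is radial,
\[
\mu_p=\int_{\bR^3}V(x)f(x)\,\frac{\sin(|p||x|/N)}{|p||x|/N}\,dx .
\]
This implies i), because $Vf\ge0$ has compact support and $V/|x|$ is integrable.

Let $G(x)=\sum_p|p|^{-2}e^{ip\cdot x}$ be the Green function of the torus. The function $G(x)-1/(4\pi|x|)$ is even and has Laplacian $1$ for $|x|<1$. It is therefore smooth there, and equal to $\gamma+\cO(x^2)$ for some constant $\gamma$. The scattering equation says that $1-f=(8\pi|\cdot|)^{-1}*(Vf)$. After scaling, we find on the support of $V_N$ that
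\begin{equation}\label{eq:w}
w_N(x)=\frac12(G*g_N)(x)-\frac{\gamma\mu}{2N}+\cO(N^{-3})=\sum_p\frac{\mu_p}{2Np^2}e^{ip\cdot x}-\frac{\gamma\mu}{2N}+\cO(N^{-3}).
\end{equation}
The series converges absolutely, since $g_N\in L^2$.

To prove ii), we multiply \eqref{eq:w}, evaluated at $x-y$, by $s_q$ and compare the coefficients with those of $u_q$. The terms with no counterpart in $u_q$ are $\cO(N^{-1})$, so
\[
|v_q|\le\frac CN+\frac2N\sum_{p+r=q}|\mu_p|\,\Big|\frac1{2p^2}-\frac1{A_p+A_r}\Big| .
\]
By \eqref{eq:A}, $|A_p+A_r-2p^2|\le2\mu+|r^2-p^2|\le CK(|p|+|r|)$. The last factor in the sum is thus at most $CK|p|^{-3}$. Since $\sum_p|\mu_p||p|^{-3}\le C\log N$ by i), this proves ii).

For iii), we use $v_0=2w_N-\sum_p\mu_p(NA_p)^{-1}e^{ip\cdot(x-y)}$ and \eqref{eq:w} to compute
\[
\frac{N^2}{4}\int g_Nv_0=\frac14\sum_p\mu_p^2\Big(\frac1{p^2}-\frac1{A_p}\Big)-\frac{\gamma\mu^2}{4}+\cO(N^{-2}).
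\]
The bracket lies between $0$ and $\mu|p|^{-4}$. Replacing $\mu_p^2$ by $\mu^2$ therefore costs at most $C\sum_p|p|^{-4}\min(1,p^2/N^2)\le C/N$. By \eqref{eq:A},
\[
\frac{\mu^2}{4}\Big(\frac1{p^2}-\frac1{A_p}\Big)=-\frac12\Big[p^2+\mu-\eps_p-\frac{\mu^2}{2p^2}\Big].
\]
So iii) follows once we show that the limit in \eqref{eq:eL} exists and that $e_\Lambda=-16\pi^2\gamma$.

As in \cite{BBCS}, we recognize the sum in \eqref{eq:eL} as a Fourier series. Consider the function on the torus given by
\[
F(x)=G(x)-\frac{\mathbf 1(|x|\le1/(2\pi))}{4\pi|x|}.
\]
It satisfies $F(0)=\gamma$. Its Fourier coefficient at $2\pi n$ is $\cos|n|/(4\pi^2n^2)$ for $n\ne0$, and $-1/(8\pi^2)$ for $n=0$. We must therefore show that the cubic partial sums of its Fourier series converge to $F(0)$ at the origin.

The function $F$ is smooth apart from a jump across the sphere $|x|=1/(2\pi)$. Write $F=F_0+F_1$, where $F_0$ is smooth and $F_1$ vanishes on a cube $[-\delta,\delta]^3$. The partial sums of $F_0$ converge to $F_0(0)=\gamma$. Those of $F_1$ are
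\[
\int_{[-1/2,1/2]^3}F_1(x)\prod_{i=1}^3D_M(x_i)\,dx,\qquad D_M(t)=\frac{\sin((2M+1)\pi t)}{\sin(\pi t)} .
\]
Split the domain according to the first index $i$ with $|x_i|>\delta$. Along lines parallel to the axes, $F_1$ has uniformly bounded variation. An integration by parts thus shows that the integral over $x_i$ is $\cO(1/M)$, uniformly in the other two variables. The other two kernels have $L^1$ norm $\cO(\log M)$. The partial sums of $F_1$ are therefore $\cO(M^{-1}\log^2M)$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCS} C.~Boccato, C.~Brennecke, S.~Cenatiempo, B.~Schlein. Bogoliubov theory in the Gross--Pitaevskii limit. {\it Acta Math.} {\bf 222} (2019), 219--335. arXiv:1801.01389.

\bibitem{BBCS2} C.~Boccato, C.~Brennecke, S.~Cenatiempo, B.~Schlein. Optimal rate for Bose--Einstein condensation in the Gross--Pitaevskii regime. {\it Comm. Math. Phys.} {\bf 376} (2020), 1311--1395.

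\bibitem{Bog} N.~N.~Bogoliubov. On the theory of superfluidity. {\it J. Phys. (USSR)} {\bf 11} (1947), 23--32.

\bibitem{BBCO} C.~Brennecke, M.~Brooks, C.~Caraci, J.~Oldenburg. A short proof of Bose--Einstein condensation in the Gross--Pitaevskii regime and beyond. arXiv:2401.00784.

\bibitem{BFS} B.~Brietzke, S.~Fournais, J.~P.~Solovej. A simple 2nd order lower bound to the energy of dilute Bose gases. {\it Comm. Math. Phys.} {\bf 376} (2020), 323--351.

\bibitem{Br} M.~Brooks. Diagonalizing Bose gases in the Gross--Pitaevskii regime and beyond. arXiv:2310.11347.

\bibitem{Dy} F.~J.~Dyson. General theory of spin-wave interactions. {\it Phys. Rev.} {\bf 102} (1956), 1217--1230.

\bibitem{F} S.~Fournais. Length scales for BEC in the dilute Bose gas. arXiv:2011.00309.

\bibitem{FS} S.~Fournais, J.~P.~Solovej. The energy of dilute Bose gases. {\it Ann. of Math.} {\bf 192} (2020), 893--976.

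\bibitem{GA} M.~Girardeau, R.~Arnowitt. Theory of many-boson systems: pair theory. {\it Phys. Rev.} {\bf 113} (1959), 755--761.

\bibitem{HST} C.~Hainzl, B.~Schlein, A.~Triay. Bogoliubov theory in the Gross--Pitaevskii limit: a simplified approach. {\it Forum Math. Sigma} {\bf 10} (2022), e90. arXiv:2203.03440.

\bibitem{HY} K.~Huang, C.~N.~Yang. Quantum-mechanical many-body problem with hard-sphere interaction. {\it Phys. Rev.} {\bf 105} (1957), 767--775.

\bibitem{LNSS} M.~Lewin, P.~T.~Nam, S.~Serfaty, J.~P.~Solovej. Bogoliubov spectrum of interacting Bose gases. {\it Comm. Pure Appl. Math.} {\bf 68} (2015), 413--471.

\bibitem{LS} E.~H.~Lieb, R.~Seiringer. Proof of Bose--Einstein condensation for dilute trapped gases. {\it Phys. Rev. Lett.} {\bf 88} (2002), 170409.

\bibitem{LS2} E.~H.~Lieb, R.~Seiringer. Derivation of the Gross--Pitaevskii equation for rotating Bose gases. {\it Comm. Math. Phys.} {\bf 264} (2006), 505--537.

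\bibitem{LSSY} E.~H.~Lieb, R.~Seiringer, J.~P.~Solovej, J.~Yngvason. {\it The Mathematics of the Bose Gas and its Condensation.} Birkh\"auser, 2005. arXiv:cond-mat/0610117.

\bibitem{LSo} E.~H.~Lieb, J.~P.~Solovej. Ground state energy of the one-component charged Bose gas. {\it Comm. Math. Phys.} {\bf 217} (2001), 127--163.

\bibitem{LY} E.~H.~Lieb, J.~Yngvason. Ground state energy of the low density Bose gas. {\it Phys. Rev. Lett.} {\bf 80} (1998), 2504--2507.

\bibitem{NRS} P.~T.~Nam, N.~Rougerie, R.~Seiringer. Ground states of large bosonic systems: the Gross--Pitaevskii limit revisited. {\it Anal. PDE} {\bf 9} (2016), 459--485.

\bibitem{NT} P.~T.~Nam, A.~Triay. Bogoliubov excitation spectrum of trapped Bose gases in the Gross--Pitaevskii regime. arXiv:2106.11949.

\bibitem{RT} L.~Reichmann, A.~Triay. On the spherical symmetry and finite-range assumptions of the interaction potential in the low energy study of dilute Bose gases. arXiv:2607.00859.

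\bibitem{Sei} R.~Seiringer. The excitation spectrum for weakly interacting bosons. {\it Comm. Math. Phys.} {\bf 306} (2011), 565--578.

\bibitem{YY} H.-T.~Yau, J.~Yin. The second order upper bound for the ground energy of a Bose gas. {\it J. Stat. Phys.} {\bf 136} (2009), 453--503.

\end{thebibliography}

\end{document}
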